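# A short entropy proof of the asymptotic equivalence of quantum state tomography and trace regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang (2013) bounded the Le Cam distance between quantum state tomography and Gaussian trace regression, both for individual measurements (the fine scale) and for their averages (the coarse scale). We give a short proof of the fine scale theorem in full generality, with an explicit constant. Its one analytic step bounds $\log\Gamma$ from below by a cubic polynomial, and it needs no truncation, local limit theorem or induction over cells. The coarse scale theorem follows for observables with at most two eigenvalues, such as the Pauli matrices. We show that the coarse scale theorem is false as stated once three eigenvalues are allowed, and we prove it for any bounded number of eigenvalues under an additional lattice condition.

*Key words and phrases.* Deficiency distance, density matrix, multinomial distribution, quantum measurement, relative entropy, trace regression.

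## 1. Introduction

Noisy matrix completion aims to recover a large matrix from noisy linear functionals of its entries, and it is commonly modeled by trace regression [see Koltchinskii, Lounici and Tsybakov (2011)]. Quantum state tomography aims to recover the density matrix of a quantum system from measurements on many copies of the system. Expected measurement outcomes are linear in the density matrix, so methods for the first problem can be tried on the second [Gross et al. (2010)].

Wang (2013) compared the two problems as statistical experiments. With $n$ observables, each measured $m$ times, his main result bounds their deficiency distance by
$$
n\gamma_p+C\,(n\zeta_p/m)^{1/2}. \tag{1}
$$
Here $\gamma_p$ measures the discrepancy between the two designs, and $\zeta_p$ is the proportion of observables whose outcome is random. The bound is stated for averaged measurements in his Theorem 1 and for individual measurements in his Theorem 2. His Remark 4 presents the former as a consequence of the latter.

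The difficulty is to compare a multinomial vector, smoothed by uniform noise, with a normal vector. Carter (2002) made this comparison by repeatedly halving the number of cells. Wang (2013) started from Carter's binomial estimate, conditioned on one cell at a time, and controlled truncation events and mismatched conditional variances along two chains of intermediate distributions. The simplest earlier argument that we know is due to Ouimet (2021). It removes the induction, but it requires a local expansion of the multinomial probabilities on a central region, tail bounds outside that region, and mixed moments up to order six.

In this paper we evaluate the relative entropy over the whole sample space. The multinomial log-likelihood is a sum of functions of single counts, so the dependence among the counts never enters. The only term without a closed form is $E\log U!$ for a binomial variable $U$. Only a lower bound on it is needed, and the cubic Taylor polynomial of $\log\Gamma(1+x)$ supplies one, because the fourth derivative is positive. Three binomial moments and Stirling's formula at the mean then finish the estimate.

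Several ingredients are borrowed. Smoothing by uniform noise, with rounding as its inverse, comes from Carter (2002) and is also used by Brown et al. (2004) and Wang (2013). That such noise turns discrete entropy into differential entropy is classical [Massey (1988)], and Gavalakis and Kontoyiannis (2024) use this fact in a discrete entropic central limit theorem. Adell, Lekuona and Yu (2010) bound the binomial entropy to order $1/m$ and beyond by inserting one-sided Taylor bounds for $x\log x$ into an integral representation; see Kaji (2015) for bounds on the multinomial entropy. We claim no novelty for the order of the entropy estimate. Our contribution is its direct derivation and its use in place of the approximation arguments above.

We prove Wang's Theorem 2 at full strength. His Theorem 1 cannot be proved as stated: under its hypotheses, either of the two deficiencies can stay away from zero while (1) tends to zero. We prove it as stated for observables with at most two eigenvalues, give counterexamples with three, and prove a corrected version for any bounded number.

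Section 2 describes the models. Sections 3 and 4 state the coarse and fine scale theorems, numbered as in Wang (2013), and Section 5 gives the counterexamples. Proofs are in Section 6, except that the entropy lemma is proved in the Appendix. The proof of Theorem 2 uses no other lemma.

## 2. Statistical models

### 2.1. Observables and designs

Let $\Theta$ be a class of $d\times d$ density matrices, that is, positive semidefinite Hermitian matrices of trace one. Let $\mathcal B=\{\mathbf B_1,\dots,\mathbf B_p\}$ be a set of Hermitian matrices. Write $\mathbf B_j=\sum_{a=1}^{r_j}\lambda_{ja}\mathbf Q_{ja}$, with distinct eigenvalues $\lambda_{ja}$ and eigenprojections $\mathbf Q_{ja}$. For $\rho\in\Theta$ put
$$
\theta_{ja}=\operatorname{tr}(\mathbf Q_{ja}\rho),\qquad S_j(\rho)=\{a:\theta_{ja}>0\}.
$$
Then $\theta_j=(\theta_{ja})_a$ is a probability vector with support $S_j(\rho)$. We also write $\lambda_j=(\lambda_{ja})_a$.

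A design is a sequence of indices $J=(J_1,\dots,J_n)$, and it is always observed. In the random design, the $J_k$ are i.i.d., with law $\Pi$ for regression and law $\Xi$ for tomography. In the fixed design, $p=n$ and $J_k=k$, and we set $\Pi(j)=\Xi(j)=1/p$ in all formulas.

### 2.2. Trace regression

Here we observe
$$
Y_k=\operatorname{tr}(\mathbf B_{J_k}\rho)+\varepsilon_k,\qquad k=1,\dots,n.
$$
The experiment generated by $(J,Y)$, with parameter $\rho\in\Theta$, is denoted by $\mathcal P_{1n}$.

### 2.3. Quantum state tomography

The observable $\mathbf B_{J_k}$ is measured on $m$ copies of the system. Given $J$, all outcomes $R_{k\ell}$, $1\le k\le n$, $1\le\ell\le m$, are independent, and $R_{k\ell}=\lambda_{J_ka}$ with probability $\theta_{J_ka}$.

Let $U_{ka}$ count the indices $\ell$ with $R_{k\ell}=\lambda_{J_ka}$. Given $J$, the vector $U_k=(U_{ka})_a$ has the multinomial distribution $\mathcal M(m,\theta_{J_k})$. The average outcome is
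$$
N_k=\lambda_{J_k}\cdot U_k/m.
$$
The experiments generated by $(J,N)$ and by $(J,R)$ are denoted by $\mathcal P_{2n}$ and $\mathcal Q_{2n}$, respectively.

## 3. Asymptotic equivalence at the coarse scale

Let $\mathrm{TV}(P,Q)=\sup_A|P(A)-Q(A)|$. For experiments $\mathcal E=\{E_\rho\}$ and $\mathcal F=\{F_\rho\}$, the deficiency and the deficiency distance are
$$
\delta(\mathcal E,\mathcal F)=\inf_K\sup_{\rho\in\Theta}\mathrm{TV}(KE_\rho,F_\rho),\qquad
\Delta(\mathcal E,\mathcal F)=\max\{\delta(\mathcal E,\mathcal F),\delta(\mathcal F,\mathcal E)\}.
$$
The infimum is over Markov kernels $K$ that do not depend on $\rho$ [see Le Cam and Yang (2000)]. The quantities in (1) are
$$
\gamma_p=\max_j\left[\Big|1-\frac{\Pi(j)}{\Xi(j)}\Big|+\Big|1-\frac{\Xi(j)}{\Pi(j)}\Big|\right],\qquad
\zeta_p=\sup_{\rho\in\Theta}\ \max_{\Lambda\in\{\Pi,\Xi\}}\ \sum_{j=1}^p\Lambda(j)\,1(|S_j(\rho)|\ge2).
$$
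In particular, $\gamma_p=0$ for the fixed design and for the uniform random design. We use the following conditions.

**(C1)** Both models use the same set $\mathcal B$ and the same type of design, and $r_j\le\kappa$ for all $j$.

**(C2)** Given $J$, the errors $\varepsilon_k$ are independent centered normal variables with variances $\{\operatorname{tr}(\mathbf B_{J_k}^2\rho)-[\operatorname{tr}(\mathbf B_{J_k}\rho)]^2\}/m$.

**(C3)** There is $c_0\in(0,1)$ such that $\theta_{ja}\ge c_0$ for all $\rho\in\Theta$, all $j$ and all $a\in S_j(\rho)$.

**(C4)** There is an integer $L$ such that, for every $j$, the support $S_j(\rho)=S_j$ does not depend on $\rho$, and the eigenvalues $\lambda_{ja}$, $a\in S_j$, lie in an arithmetic progression with $L$ terms.

**Remark 1.** Conditions (C1)–(C3) follow from Wang's conditions of the same names. He also assumes identifiability, $n\gamma_p\to0$, and an upper bound $c_1<1$ on the nontrivial cell probabilities, none of which we need. His set $\mathcal I_j(\rho)=\{a:0<\theta_{ja}<1\}$ has at least two elements exactly when $S_j(\rho)$ does, so our $\zeta_p$ equals his. Condition (C4) is new and is used only in Theorem 1(b).

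**Theorem 1.** *Under (C1)–(C3), the following hold for either design and all $m,n\ge1$.*

*(a) If $\kappa\le2$, then*
$$
\Delta(\mathcal P_{1n},\mathcal P_{2n})\le n\gamma_p+\Big(\frac{\kappa}{c_0}\Big)^{1/2}\Big(\frac{n\zeta_p}{m}\Big)^{1/2}.
$$

*(b) If $\kappa$ is arbitrary and (C4) holds, then $\Delta(\mathcal P_{1n},\mathcal P_{2n})$ is at most (1), with $C$ depending only on $(\kappa,c_0,L)$.*

**Remark 2.** Part (a) covers Pauli measurements. Wang's Theorem 1 asserts part (b) without (C4), with $C$ depending only on $(\kappa,c_0,c_1)$. Section 5 shows that neither half of (C4) can simply be dropped.

## 4. Asymptotic equivalence at the fine scale

In Wang's fine scale trace regression, there is one observation for each eigenprojection:
$$
y_{ka}=\operatorname{tr}(\mathbf Q_{J_ka}\rho)+z_{ka},\qquad a=1,\dots,r_{J_k},\quad k=1,\dots,n.
$$
Let $\mathcal Q_{1n}$ be the experiment generated by $(J,y)$. The counterpart of (C2) is the following.

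**(C2\*)** Given $J$, the vectors $z_k=(z_{ka})_a$ are independent and centered normal, with covariance matrices $[\operatorname{diag}(\theta_{J_k})-\theta_{J_k}\theta_{J_k}']/m$.

Thus, given $J$, the vector $V_k=my_k$ is normal with the same mean and covariance as $U_k$. Its coordinates sum to $m$ and vanish outside $S_{J_k}(\rho)$.

**Theorem 2.** *Under (C1), (C2\*) and (C3), for either design and all $m,n\ge1$,*
$$
\Delta(\mathcal Q_{1n},\mathcal Q_{2n})\le n\gamma_p+\Big(\frac{\kappa}{c_0}\Big)^{1/2}\Big(\frac{n\zeta_p}{m}\Big)^{1/2}. \tag{2}
$$

**Remark 3.** This gives all three bounds of Wang's Theorem 2, with $C=(\kappa/c_0)^{1/2}$. The supports $S_j(\rho)$ may vary with $\rho$, as they do for sparse and low rank classes.

**Remark 4.** The variables $\lambda_{J_k}\cdot V_k/m$ have the law that (C2) prescribes for the $Y_k$. Hence the right side of (2) also bounds $\delta(\mathcal Q_{2n},\mathcal P_{1n})$, for every $\kappa$. So trace regression procedures can be transferred to tomography at the rate Wang claimed, provided the individual measurements are kept.

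## 5. Observables with three eigenvalues

Both examples below satisfy all hypotheses of Wang's Theorem 1, including identifiability, with $(\kappa,c_0,c_1)=(3,1/4,1/2)$. In the first, the supports are fixed but the eigenvalues are incommensurable.

**Proposition 1.** *Let $\mathbf B_j=j\operatorname{diag}(-1,0,\sqrt2)$ for $j=1,\dots,p$, and let $\Theta$ consist of the matrices*
$$
\rho_t=\operatorname{diag}\Big(\tfrac13+\sqrt2\,t-t^2,\ \ \tfrac13-(1+\sqrt2)t+t^2,\ \ \tfrac13+t\Big),\qquad 0\le t\le\tfrac1{30}.
$$
*Under (C2), for the fixed or the uniform random design and any sequence $n=n(m)$,*
$$
\liminf_{m\to\infty}\delta(\mathcal P_{1n},\mathcal P_{2n})\ge1/2 .
$$

In the second example, the eigenvalues are integers but the supports vary.

**Proposition 2.** *On $(\mathbb C^3)^{\otimes n}$, let $\mathbf B_k$ act as $\operatorname{diag}(-1,0,1)$ on the $k$th factor and as the identity on the others. Let $\Theta=\{\rho_1,\dots,\rho_n\}$, where $\rho_i$ is the product state with $i$th factor $\operatorname{diag}(0,1,0)$ and all other factors $\operatorname{diag}(\frac12,0,\frac12)$. Under (C2), for the fixed design and even $m$,*
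$$
\delta(\mathcal P_{2n},\mathcal P_{1n})\ge1-\sqrt{2m}/n .
$$

**Remark 5.** For $n=\lceil m^{3/4}\rceil$, the bound (1) is $O(m^{-1/8})$, so each proposition contradicts Wang's Theorem 1. The gap in his Section 7.2 is that the kernels are built at the fine scale. Rounding uses the whole vector $V_k$, which $Y_k$ does not determine. Smoothing uses the set of cells with positive probability, which $N_k$ need not reveal.

## 6. Proofs

### 6.1. Basic facts and the entropy lemma

Let $D(P\|Q)=\int\log(dP/dQ)\,dP$ be the relative entropy. When $D$ or $\mathrm{TV}$ is applied to random variables, it refers to their laws. We use three standard facts [see Cover and Thomas (2006)]:

- A Markov kernel does not increase $\mathrm{TV}$.
- Pinsker's inequality states that $\mathrm{TV}\le(D/2)^{1/2}$.
- If $X$ and $X'$ each have independent components given $J$, then $D\big((J,X)\|(J,X')\big)$ is the expectation over $J$ of the sum of the conditional relative entropies of the components (the chain rule).

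Call $W=(W_1,\dots,W_r)$ a *dither* if $\sum_aW_a=0$ and $(W_1,\dots,W_{r-1})$ is uniform on a bounded Borel set whose integer translates partition $\mathbb R^{r-1}$. Such a set has volume one. Theorem 2 needs only the *cubic dither*, for which the set is $[-\frac12,\frac12)^{r-1}$. We write $[x]=\lfloor x+\frac12\rfloor$ for rounding.

**Lemma 1.** *Let $U\sim\mathcal M(m,\theta)$ have $r\ge2$ cells, with all $\theta_a>0$. Let $V$ be normal with the same mean and covariance, and let $W$ be a dither independent of $U$. Then*
$$
D(U+W\,\|\,V)\le\frac1{12m}+\sum_{a=1}^r\frac1{m\theta_a}\Big(\frac23+\frac{EW_a^2}{2}\Big). \tag{3}
$$
*If $W$ is the cubic dither and all $\theta_a\ge c_0$, the right side is at most $3r/(4c_0m)$.*

**Remark 6.** If $\max_a\theta_a/\min_a\theta_a\le A$, we may take $c_0=1/(rA)$. Pinsker's inequality then gives $\mathrm{TV}(U+W,V)\le r\,(3A/(8m))^{1/2}$. This is Ouimet's (2021) improvement of Carter's bound, with an explicit constant and for every $m$.

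### 6.2. Proofs of the theorems

**Proof of Theorem 2.** Put $\eta=\kappa n\zeta_p/(c_0m)$. We may assume $\eta\le1$, since $\Delta\le1$.

Given the counts, the outcomes of each observable are in uniformly random order, whatever $\rho$ is. So $\mathcal Q_{2n}$ is equivalent to observing $(J,U)$. Clearly $\mathcal Q_{1n}$ is equivalent to observing $(J,V)$. Replacing $\Pi$ by $\Xi$ moves the law of $(J,V)$ by at most $n\,\mathrm{TV}(\Pi,\Xi)\le n\gamma_p$ in total variation. It therefore suffices to prove $\Delta\le\sqrt\eta$ when $\Pi=\Xi$.

For each $k$ and each nonempty set $S$ of cells, let $W_k^S$ be a cubic dither on the coordinates in $S$, taken in increasing order, and zero elsewhere. Put $W_k^S=0$ if $|S|=1$. These vectors are independent of each other and of the data. Fix $\rho$, and define
$$
S(k)=S_{J_k}(\rho),\qquad U_k^*=U_k+W_k^{S(k)}.
$$
Condition on $J$. If $|S(k)|=1$, then $U_k^*$ and $V_k$ equal the same constant vector. Otherwise Lemma 1 applies to their coordinates in $S(k)$, and their other coordinates vanish. In either design, the expected number of $k$ with $|S(k)|\ge2$ is at most $n\zeta_p$. The chain rule gives $D\big((J,U^*)\|(J,V)\big)\le3\eta/4$, and hence
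$$
\mathrm{TV}\big((J,U^*),(J,V)\big)\le(3\eta/8)^{1/2}. \tag{4}
$$
It remains to give kernels that do not depend on $\rho$.

*From regression to tomography.* Find the last nonzero coordinate of $V_k$. Round all the other coordinates, and reset that one so that the sum is $m$. If a negative entry results, output any fixed count vector instead.

Almost surely, the nonzero coordinates of $U_k^*$ are exactly those in $S(k)$, so the same map sends $U_k^*$ to $U_k$. Applying it to both arguments in (4) gives $\delta(\mathcal Q_{1n},\mathcal Q_{2n})\le(3\eta/8)^{1/2}$.

*From tomography to regression.* Output $U_k+W_k^S$ with $S=\{a:U_{ka}>0\}$. This equals $U_k^*$ unless a cell in $S(k)$ is empty, which can happen only when $|S(k)|\ge2$. Each such cell is empty with probability at most $e^{-c_0m}\le1/(ec_0m)$. By the union bound, the output differs from $U^*$ with probability at most $\eta/e$. Together with (4), this gives
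$$
\delta(\mathcal Q_{2n},\mathcal Q_{1n})\le(3\eta/8)^{1/2}+\eta/e\le\sqrt\eta,
$$
because $\eta\le1$ and $(3/8)^{1/2}+1/e<1$. $\square$

**Proof of Theorem 1.** By Remark 4 we may take $Y_k=\lambda_{J_k}\cdot V_k/m$.

(a) If $r_j\le2$, the map $x\mapsto\lambda_j\cdot x$ is one-to-one on $\{x:\sum_ax_a=m\}$. So $(J,N)$ determines $U$, and $(J,Y)$ determines $V$. Hence $\mathcal P_{in}$ is equivalent to $\mathcal Q_{in}$ for $i=1,2$, and Theorem 2 applies.

(b) As before, we may assume $\Pi=\Xi$ at a cost of $n\gamma_p$. If $|S_{J_k}|=1$, then $N_k$ and $Y_k$ are the same constant, and we leave them unchanged.

For any other $j$, relabel $S_j$ as $\{1,\dots,r\}$. By (C4),
$$
\lambda_{ja}=\lambda_{jr}+hq_a,\qquad a<r,
$$
where $h>0$ and $q\in\mathbb Z^{r-1}$ has entries bounded by $L$ in absolute value, with greatest common divisor one. Choose $v\in\mathbb Z^{r-1}$ with $q\cdot v=1$. Only finitely many $q$ are possible for given $(\kappa,L)$, so $v$ can be bounded in terms of $(\kappa,L)$.

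Let $w$ be uniform on $[-\frac12,\frac12)^{r-1}$, and put
$$
(W_1,\dots,W_{r-1})=w-[q\cdot w]\,v,\qquad W_r=-\sum_{a<r}W_a .
$$
This cuts the cube into finitely many pieces and moves each by an integer vector. Hence $W$ is a dither, and it is bounded in terms of $(\kappa,L)$. Moreover,
$$
\lambda_j\cdot W=h\,(q\cdot w-[q\cdot w])\in[-h/2,h/2).
$$

When $J_k=j$, draw an independent copy $W_k$ of $W$ and set
$$
N_k^*=N_k+\lambda_j\cdot W_k/m=\lambda_j\cdot(U_k+W_k)/m.
$$
This kernel does not depend on $\rho$. Since $N_k$ lies in the grid $\lambda_{jr}+(h/m)\mathbb Z$, rounding $N_k^*$ to that grid returns $N_k$. Both deficiencies are therefore at most
$$
\mathrm{TV}\big((J,N^*),(J,Y)\big)\le\mathrm{TV}\big((J,(U_k+W_k)_k),(J,V)\big)\le C(n\zeta_p/m)^{1/2},
$$
where $W_k=0$ if $|S_{J_k}|=1$. The last step follows from (3), the chain rule and Pinsker's inequality, exactly as (4) did. $\square$

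### 6.3. Proofs of the propositions

Consider a decision problem with 0–1 loss on a subset of $\Theta$. Suppose that some rule in $\mathcal F$ has maximal error probability at most $\alpha$, while every randomized rule in $\mathcal E$ has maximal error probability at least $\beta$. Composing the first rule with an arbitrary kernel shows that
$$
\delta(\mathcal E,\mathcal F)\ge\beta-\alpha. \tag{5}
$$
Our lower bounds are thus differences of risks, so they also hold for the definition of deficiency in terms of risks.

**Proof of Proposition 1.** All diagonal entries of $\rho_t$ lie in $[\frac14,\frac12]$. Dividing $Y_k$ and $N_k$ by $J_k$, we may suppose that every observable is $\operatorname{diag}(-1,0,\sqrt2)$. A single outcome then has mean $(\sqrt2-1)/3+t^2$, so both models are identifiable. Its variance $\sigma_t^2$ satisfies $\sigma_0^2>0$ and $\sigma_t^2/\sigma_0^2=1+O(t)$.

For large $m$, we test $\rho_0$ against $\rho_t$ with $t=m^{1/8}(nm)^{-1/2}$. In $\mathcal P_{1n}$, the relative entropy between the two hypotheses is
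$$
\frac{nmt^4}{2\sigma_0^2}+\frac n2\Big(\frac{\sigma_t^2}{\sigma_0^2}-1-\log\frac{\sigma_t^2}{\sigma_0^2}\Big)=O(nmt^4+nt^2)=O(m^{-1/2}).
$$
By Pinsker's inequality, every test has maximal error probability at least $\frac12-o(1)$.

In $\mathcal P_{2n}$, the value $mN_k=-U_{k1}+\sqrt2\,U_{k3}$ determines $U_{k3}$, because $\sqrt2$ is irrational. The statistic $\sum_kU_{k3}/(nm)$ has mean $\frac13$ or $\frac13+t$, and variance at most $1/(4nm)$. By Chebyshev's inequality, the test with threshold $\frac13+\frac t2$ has both error probabilities at most $1/(nmt^2)=m^{-1/4}$. Now apply (5). $\square$

**Proof of Proposition 2.** Under $\rho_i$, the $i$th observation is the only degenerate one in either model, so both models are identifiable. In $\mathcal P_{1n}$, almost surely $Y_k=0$ if and only if $k=i$. Hence $i$ can be recovered without error.

In $\mathcal P_{2n}$, we have $N_i=0$, and the other $N_k$ are independent with the law $\nu$ of an average of $m$ random signs. For even $m$,
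$$
\nu(\{0\})=\binom m{m/2}2^{-m}\ge(2m)^{-1/2}.
$$
Thus, for every $i$, the law of $N$ under $\rho_i$ is bounded above by the measure $\sqrt{2m}\,\nu^{\otimes n}$. Any randomized estimator $\hat\imath$ therefore satisfies
$$
\sum_{i=1}^nP_{\rho_i}(\hat\imath=i)\le\sqrt{2m}.
$$
Its maximal error probability is at least $1-\sqrt{2m}/n$, and (5) completes the proof. $\square$

## Appendix: Proof of Lemma 1

Let $g(x)=\log\Gamma(1+x)$. We use Stirling's formula and the trigamma series [Abramowitz and Stegun (1964), 6.1.38 and 6.4.10]:
$$
0<g(x)-\big\{x\log x-x+\tfrac12\log(2\pi x)\big\}<\frac1{12x}\qquad(x>0), \tag{A.1}
$$
$$
g''(x)=\sum_{i\ge1}(x+i)^{-2}\qquad(x>-1). \tag{A.2}
$$

Put $\mu_a=m\theta_a$. On the hyperplane $\sum_ax_a=m$, take densities with respect to $dx_1\cdots dx_{r-1}$. The mass function of $U$, extended to nonnegative real arguments, and the density of $V$ are
$$
f(x)=m!\prod_{a=1}^r\theta_a^{x_a}e^{-g(x_a)},\qquad
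\varphi(x)=\sqrt{2\pi m}\,\prod_{a=1}^r\frac{e^{-(x_a-\mu_a)^2/(2\mu_a)}}{\sqrt{2\pi\mu_a}}.
$$
The formula for $\varphi$ holds because the matrix $(\theta_a1_{a=b}-\theta_a\theta_b)_{a,b<r}$ has determinant $\theta_1\cdots\theta_r$ and inverse $(\theta_a^{-1}1_{a=b}+\theta_r^{-1})_{a,b<r}$.

By the definition of a dither, the density of $U+W$ at the point $U+W$ is $f(U)$. Hence
$$
D(U+W\|V)=\log\frac{f(\mu)}{\varphi(\mu)}+E\log\frac{\varphi(\mu)}{\varphi(U+W)}-E\log\frac{f(\mu)}{f(U)}. \tag{A.3}
$$

The first term is at most $1/(12m)$, by the upper bound in (A.1) at $m$ and the lower bound at each $\mu_a$.

Since $U-\mu$ is centered and independent of $W$, the second term equals
$$
\sum_a\frac{E(U_a-\mu_a+W_a)^2}{2\mu_a}=\sum_a\Big(\frac{1-\theta_a}2+\frac{EW_a^2}{2\mu_a}\Big). \tag{A.4}
$$

Since $EU=\mu$, the expectation subtracted in (A.3) equals $\sum_a\{Eg(U_a)-g(\mu_a)\}$. By (A.2) we have $g^{(4)}>0$, so $g$ lies above its cubic Taylor polynomial at $\mu_a$ on all of $[0,\infty)$. Comparing the series for $g''$ and $g'''$ with integrals gives
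$$
g''(\mu_a)\ge\frac1{\mu_a+1}\ge\frac1{\mu_a}-\frac1{\mu_a^2},\qquad |g'''(\mu_a)|\le\frac1{\mu_a^2}.
$$
The binomial variable $U_a$ has variance $\mu_a(1-\theta_a)$. Its third central moment is $\mu_a(1-\theta_a)(1-2\theta_a)$, which is at most $\mu_a$ in absolute value. Taking the expectation of the cubic therefore yields
$$
Eg(U_a)-g(\mu_a)\ge\frac{\mu_a(1-\theta_a)}2\Big(\frac1{\mu_a}-\frac1{\mu_a^2}\Big)-\frac1{6\mu_a}\ge\frac{1-\theta_a}2-\frac2{3\mu_a}. \tag{A.5}
$$
When (A.4) and (A.5) are inserted into (A.3), the terms $(1-\theta_a)/2$ cancel, and (3) follows.

For the cubic dither, $EW_a^2=1/12$ for $a<r$ and $EW_r^2=(r-1)/12$. If all $\theta_a\ge c_0$, the right side of (3) is thus at most
$$
\frac1{c_0m}\Big(\frac1{12}+\frac{2r}3+\frac{r-1}{12}\Big)=\frac{3r}{4c_0m}.\qquad\square
$$
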